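\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\bf An Infinite Neighborly Family of\\ Congruent Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a locally polyhedral convex set $K\subset\R^3$ with infinitely many congruent copies, any two of which meet in a common triangular facet. Earlier constructions gave only finite families, whose shape changes with their size. Moreover, every countable graph is the contact graph of a packing by copies of this one set. Such a set is necessarily unbounded. For bounded polytopes, we determine exactly which symmetry groups allow arbitrarily large neighborly families of congruent copies. We also reduce the number of facets needed for $n$ copies from $2n-1$ to $\lfloor n/2\rfloor+3$, and show that $\Omega(n^{3/10})$ facets are necessary. Finally, we construct one convex set in $\R^{2k+1}$ whose congruent copies have any prescribed countable $k$-dimensional complex as their nerve. This dimension is optimal.
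\end{abstract}

\section{Introduction and History}

Call a closed convex subset of $\R^d$ with non-empty interior a \emph{solid}. A family of solids is \emph{neighborly} if any two of its members intersect in a set of dimension $d-1$. Planar neighborly families have at most four members, but in $\R^3$ there is no limit, as Tietze~\cite{tietze} showed in 1905. Besicovitch~\cite{besicovitch}, answering a question of Crum, constructed an \emph{infinite} neighborly family of convex $3$-polytopes. Dewdney and Vranch~\cite{dv} later obtained neighborly families as Voronoi diagrams of points on the moment curve.

The question whether the members can be congruent goes back to Danzer, Gr\"unbaum, and Klee~\cite{dgk}. Zaks and Linhart~\cite{zaks86} found arbitrarily large congruent families in dimension four and above. In $\R^3$, the record was for a long time a family of eight prisms due to Zaks~\cite{zaks87}. Erickson~\cite{erickson} then proved that for every $n$ there is a neighborly family of $n$ congruent $3$-polytopes, using the Voronoi regions of equally spaced points on a helix; the published version is joint with Kim~\cite{ek}. As far as we know, this is still the strongest result on congruent families. It is the congruent counterpart of Tietze's theorem. It does not give a counterpart of Besicovitch's theorem, because the polytope depends on $n$ and each one has only finitely many neighbors.

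In Section~\ref{S:main} we supply that counterpart, and show that one shape suffices for every pattern of contacts. A solid is \emph{locally polyhedral} if its intersection with every polytope is a polytope. A family of solids indexed by the vertices of a graph \emph{realizes} the graph if adjacent members intersect in a facet of both and non-adjacent members are disjoint.

\begin{maintheorem}
There is a locally polyhedral solid $K\subset\R^3$ such that every finite or countably infinite graph is realized by congruent copies of $K$, with all shared facets triangles. In particular, there is an infinite neighborly family of congruent convex sets in $\R^3$.
\end{maintheorem}

Intersecting $K$ with a large cube recovers Erickson's theorem. The Main Theorem cannot hold with a bounded solid, since all members of a neighborly family would lie in one ball and have equal volume. It cannot hold with a polyhedron having finitely many facets either; see Theorem~\ref{T:facets}.

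We also strengthen the finite theorem in two ways. The first concerns symmetry. Zaks~\cite{zaks86} showed how to make the members of certain neighborly families symmetric about a flat, and Erickson's $3$-polytopes can be given a symmetry group of order four. Theorem~\ref{T:sym} settles the question in every dimension $d\ge3$: a finite group allows arbitrarily large neighborly families of congruent symmetric polytopes if and only if it is reducible.

The second concerns the number of facets. Erickson's family with $n$ members uses $2n-1$ facets per polytope. An argument of Perles~\cite{perles} shows that $\log_2 n$ facets are needed, with or without congruence; see~\cite{gkp} for recent progress in the case of simplices. In Section~\ref{S:facets} we improve these two bounds, for congruent polytopes, to $\lfloor n/2\rfloor+3$ and $\Omega(n^{3/10})$.

Section~\ref{S:higher} extends the infinite construction from graphs in $\R^3$ to $k$-dimensional complexes in $\R^{2k+1}$.

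Two natural questions remain open. We do not determine the true order of the number of facets. Also, Erickson's unbounded Voronoi regions tile space, whereas our solids form only a packing. We do not know whether an infinite neighborly family of congruent solids can tile $\R^3$.

\section{The Main Theorem}
\label{S:main}

The reader should picture $K$ as a slender spindle that widens very slowly along a ray. The axes of all the copies are horizontal, and each new copy is laid across all the earlier ones, very far out. Before it is placed, each copy is rolled about its own axis through a different angle. Different copies then make their contacts on different sides of $K$, so their demands on the shape of $K$ do not conflict.

It costs nothing to work in $\R^d$ for any $d\ge3$ and to carry a symmetry group along. Let $e_1,e_2,e_3$ be orthonormal, let $z(q)=\ip{e_3}{q}$ be the \emph{height} of $q$, and let $B_n$ be the closed ball of radius $n$ about the origin. Fix a finite group $G$ of orthogonal maps that fix $e_1$. For the Main Theorem, $d=3$ and $G$ is trivial.

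We first place the copies and choose one contact point $q_{ij}$ for each pair. The $i$th copy will be $g_iK$, and it will lie in the cell where the affine function $A_i$ is the largest of $A_1,A_2,\dots$.

\begin{lemma}\label{L:points}
There are rigid motions $g_1,g_2,\dots$, affine functions $A_1,A_2,\dots$, and points $q_{ij}=q_{ji}$ for $i\ne j$, such that the functions $h_{ij}=(A_i-A_j)\circ g_i$ and the points $p_{ij}=g_i^{-1}q_{ij}$ have the following properties.
\begin{enumerate}
\item[(a)] $h_{ij}(p_{ij})=0$. For $\gamma\in G$ and $l\ne m$, we have $h_{ij}(\gamma p_{lm})>0$ unless $(\gamma,l,m)=(\id,i,j)$.
\item[(b)] $h_{ij}$ is positive on $B_{\max(i,j)}$.
\item[(c)] $h_{ij}$ is strictly increasing in the direction $e_1$, and the angle between $p_{ij}$ and $e_1$ is less than $1/\max(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_i=2^{-i}$ and
\[
 u_i=e_1\cos\theta_i+e_2\sin\theta_i,\qquad
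 u_i'=-e_1\sin\theta_i+e_2\cos\theta_i .
\]
Choose unit vectors $\omega_1,\omega_2,\dots$ orthogonal to $e_1$, so that the vectors $\gamma\omega_i$ (for $\gamma\in G$ and $i\ge1$) are all distinct and $\gamma\omega_i\ne-\omega_j$ whenever $i\ne j$. This is possible because $e_1^\perp$ has dimension at least two, and each choice must avoid only finitely many proper subspaces. Let $R_i$ be a rotation with $R_ie_1=u_i$ and $R_i\omega_i=e_3$. Define
\[
 g_i(p)=R_ip+D_iu_i'-L_iu_i+2r_ie_3,
 \qquad
 A_i(q)=\ip{u_i}{q}+a_i\bigl(z(q)-r_i\bigr),
\]
where the numbers $r_i,D_i,L_i,a_i$ are still to be chosen. For any values of these numbers,
\begin{equation}\label{E:height}
 z(g_ip)=\ip{\omega_i}{p}+2r_i ,
\end{equation}
and $h_{ij}$ has slope $1-\cos(\theta_i-\theta_j)>0$ in the direction $e_1$.

Let all four numbers be zero for $i=1$. Suppose they have been chosen for all indices less than $j$, so that (a)--(c) hold among those indices. For distinct $l,m\le j$, call $h_{lm}$ and $p_{lm}$ \emph{new} if $j\in\{l,m\}$, and \emph{old} otherwise.

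For $i<j$, let $x_i$ be the point in the span of $e_1$ and $e_2$ with $\ip{u_i'}{x_i}=D_i$ and $\ip{u_j'}{x_i}=D_j$. Seen from above, this is where the axes of copies $i$ and $j$ cross. We have
\begin{equation}\label{E:cross}
 \ip{u_i}{x_i}=\frac{D_j-D_i\cos(\theta_i-\theta_j)}{\sin(\theta_i-\theta_j)} .
\end{equation}
For $a_j>a_i$, let $q_{ij}=x_i+z_ie_3$ be the unique point on the vertical line through $x_i$ at which $A_i=A_j$. Then $h_{ij}(p_{ij})=h_{ji}(p_{ji})=0$, and
\[
 p_{ij}=\bigl(\ip{u_i}{x_i}+L_i\bigr)e_1+(z_i-2r_i)\,\omega_i,
 \qquad
 p_{ji}=\bigl(\ip{u_j}{x_i}+L_j\bigr)e_1+(z_i-2r_j)\,\omega_j .
\]

Now let $a_j\to\infty$ with $r_j,D_j,L_j$ fixed, so that $z_i\to r_j$. To describe the limit, write
\begin{equation}\label{E:rho}
 (\rho_l,\nu_l)=(r_j-2r_l,\ \omega_l)\quad\text{for } l<j,
 \qquad
 (\rho_j,\nu_j)=(r_j,\ -\omega_j).
\end{equation}
By the formulas above and \eqref{E:height}, the new points and functions satisfy
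\[
 p_{lm}\ \longrightarrow\ \bar p_{lm}=s_{lm}e_1+\rho_l\nu_l,
 \qquad
 \frac{h_{lm}(p)}{a_j}\ \longrightarrow\ \bar h_{lm}(p)=\rho_l-\ip{\nu_l}{p},
\]
where $s_{ij}=\ip{u_i}{x_i}+L_i$ and $s_{ji}=\ip{u_j}{x_i}+L_j$. The second limit is uniform on bounded sets. We choose the four numbers in the following order.

\begin{enumerate}
\item Choose $r_j$ so large that every $\rho_l$ exceeds both $j$ and the norm of every old point, and
\[
 \rho_l>\rho_{l'}\ip{\nu_l}{\gamma\nu_{l'}}
 \qquad\text{whenever } (\gamma,l')\ne(\id,l).
\]
This is possible because $\nu_l$ and $\gamma\nu_{l'}$ are distinct unit vectors, while $\rho_l/\rho_{l'}\to1$ as $r_j\to\infty$. Now every $\bar h_{lm}$ is positive on $B_j$ and on the orbits of the old points. Whatever $D_j$ and $L_j$ may be, it is also positive at $\gamma\bar p_{l'm'}$ whenever $(\gamma,l')\ne(\id,l)$.

\item By \eqref{E:cross}, $s_{ij}\to\infty$ as $D_j\to\infty$, for every $i<j$. The old functions increase in the direction $e_1$. So we can choose $D_j$ such that every old function is positive at every $\gamma\bar p_{ij}$, and each $\bar p_{ij}$ makes an angle less than $1/j$ with $e_1$.

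\item Choose $L_j$ so large that the same two statements hold for the points $\bar p_{ji}$. This choice does not move the points $\bar p_{ij}$.

\item Choose $a_j$ so large that all the strict inequalities of steps 1--3 hold with $h$ and $p$ in place of $\bar h$ and $\bar p$.
\end{enumerate}

One case of (a) is left, namely a new function at a new point with the same first index and $\gamma=\id$. The only such values not yet known are $h_{jm}(p_{ji})$, for distinct $i,m<j$. Since $A_j(q_{ij})=A_i(q_{ij})$,
\[
 h_{jm}(p_{ji})=(A_i-A_m)(q_{ij})=h_{im}(p_{ij}).
\]
This is the value of an old function at a new point, so it is positive. The induction is complete.
\end{proof}

Next we enlarge each contact point to a small simplex and trim the solid so that these simplices become facets. The idea of prescribing a small triangle for each contact is due to Zaks; see~\cite[Section~2]{erickson}.

\begin{theorem}\label{T:graph}
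For any graph $\Gamma$ on the positive integers, there is a $G$-invariant locally polyhedral solid $K\subset\R^d$ such that $g_1K,g_2K,\dots$ realize $\Gamma$. All the shared facets are simplices.
\end{theorem}

\begin{proof}
By (b), all but finitely many of the functions $h_{lm}\circ\gamma$ are positive on any given bounded set. Hence, for each pair, we can choose a $(d-1)$-simplex $T_{ij}=T_{ji}$ in the hyperplane $A_i=A_j$, containing $q_{ij}$ and of diameter at most $1$, so small that (a) remains true when each $p_{ij}$ is replaced by any point of $P_{ij}=g_i^{-1}T_{ij}$.

Fix $i\ne j$. Let $X_{ij}$ be the union of $B_{\max(i,j)}$ and the simplices $\gamma P_{lm}$ with $(\gamma,l,m)\ne(\id,i,j)$. The function $h_{ij}$ is positive on $X_{ij}$. Properties (a) and (b) give $|p_{lm}|>\max(l,m)$, so a bounded set meets only finitely many of the simplices, and $X_{ij}$ is closed. By (c), the ratio $h_{ij}(p)/(1+|p|)$ tends to a positive limit as $p$ tends to infinity in $X_{ij}$. This ratio therefore has a positive lower bound on $X_{ij}$. Consequently, for any affine function $\lambda$, the function $h_{ij}+\varepsilon\lambda$ is positive on $X_{ij}$ for all sufficiently small $\varepsilon>0$.

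If $ij$ is an edge of $\Gamma$, let $\Lambda_{ij}$ consist of $d$ affine functions such that the inequalities $\lambda\ge0$ cut $P_{ij}$ out of the hyperplane $h_{ij}=0$. Otherwise, let $\Lambda_{ij}$ consist of the constant function $-1$. Choose $\varepsilon_{ij}>0$ so that $h_{ij}+\varepsilon_{ij}\lambda$ is positive on $X_{ij}$ for all $\lambda\in\Lambda_{ij}$. Let $K$ be the set of points $p$ satisfying
\[
 h_{ij}(\gamma p)\ge0
 \quad\text{and}\quad
 (h_{ij}+\varepsilon_{ij}\lambda)(\gamma p)\ge0
 \qquad\text{for all } i\ne j,\ \gamma\in G,\ \lambda\in\Lambda_{ij}.
\]

This set is closed, convex, and $G$-invariant. Every inequality with $\max(i,j)\ge n$ is strict on $B_n$. Thus $K$ is locally polyhedral and has the origin in its interior. If $ij$ is an edge, then $P_{ij}$ satisfies the inequalities indexed by $(\id,i,j)$ by the choice of $\Lambda_{ij}$, and it satisfies all the others strictly. It follows that $K$ meets the hyperplane $h_{ij}=0$ in exactly $P_{ij}$ if $ij$ is an edge, and misses that hyperplane otherwise.

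Thus $g_iK$ and $g_jK$ lie on opposite sides of the hyperplane $A_i=A_j$, and either both meet it in $T_{ij}$ or both miss it.
\end{proof}

Rado~\cite{rado} constructed a countable graph that contains every finite or countable graph as an induced subgraph. Applying Theorem~\ref{T:graph} to this graph and passing to subfamilies proves the Main Theorem.

\medskip
A bounded polytope can have symmetries that fix no direction, and Lemma~\ref{L:points} handles these as well. A group of orthogonal maps of $\R^d$ is \emph{reducible} if it has an invariant subspace other than $\{0\}$ and $\R^d$.

\begin{theorem}\label{T:sym}
Let $G$ be any finite group of orthogonal maps of $\R^d$, where $d\ge3$.
\begin{enumerate}
\item[(i)] If $G$ is reducible, then for every $n$ there is a $G$-invariant convex $d$-polytope whose congruent copies realize every graph with $n$ vertices.
\item[(ii)] If $G$ is irreducible, then a neighborly family of congruent copies of a $G$-invariant polytope has at most $(2d+1)^d$ members.
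\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Gamma$ be the disjoint union of all graphs with $n$ vertices, and number its vertices $1,\dots,N$. Write $\R^d=E\oplus F$ as an orthogonal sum of non-zero invariant subspaces with $\dim F\ge2$. Let $G_0$ be the subgroup that fixes $E$ pointwise, and choose a unit vector $e_1\in E$ that is moved by every element outside $G_0$. Apply Lemma~\ref{L:points} to $G_0$ acting on $\R e_1\oplus F$. Extend the result to $\R^d$ by letting each $g_i$ act as the identity on $E\cap e_1^\perp$, and making each $A_i$ constant along that subspace.

Let $G$ act about the center $Me_1$, for a large number $M$:
\[
 \gamma*p=\gamma p+M(e_1-\gamma e_1).
\]
For $\gamma\in G_0$ this is the original action. For $\gamma\notin G_0$, the vector $e_1-\gamma e_1$ lies in $E$ and has positive $e_1$-component. By (c), $h_{ij}(\gamma*p)\to\infty$ as $M\to\infty$, for each fixed $p$. So for large $M$ and indices up to $N$, property (a) holds for this action of the whole group $G$, and every $h_{ij}$ is positive on the orbit of the origin.

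Choose a $(d-1)$-simplex $T_{ij}=T_{ji}$ at $q_{ij}$ in the hyperplane $A_i=A_j$, and a $d$-simplex $S$ at the origin, all small enough that these finitely many strict inequalities persist. Let $P$ be the convex hull of the orbits of $S$ and of the simplices $g_i^{-1}T_{ij}$, where $(i,j)$ ranges over ordered pairs of adjacent vertices. Then $h_{ij}\ge0$ on $P$, and the zero set of $h_{ij}$ in $P$ is $g_i^{-1}T_{ij}$ for an edge and empty otherwise. Hence $g_1P,\dots,g_NP$ realize $\Gamma$. The translate $P-Me_1$ is $G$-invariant.

(ii) By John's theorem~\cite{john}, a $d$-polytope contains a unique ellipsoid of maximum volume, and is contained in the concentric dilate of that ellipsoid by the factor $d$. If the polytope is invariant under an irreducible group, then so is the ellipsoid, which must therefore be a ball, say of radius $r$. In a neighborly family these balls have disjoint interiors, and their centers are at distance at most $2dr$ from each other. They all fit in one ball of radius $(2d+1)r$, and comparing volumes gives the bound.
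\end{proof}

In $\R^3$, part (i) covers every finite group except the seven of tetrahedral, octahedral, or icosahedral type.

\section{Counting Facets}
\label{S:facets}

Let $\varphi(n)$ be the smallest number of facets of a convex $3$-polytope that has a neighborly family of $n$ congruent copies. In this section, two members need only share a two-dimensional part of a facet, as in the definition of a neighborly family.

\begin{theorem}\label{T:facets}
There is a constant $c>0$ such that $c\,n^{3/10}\le\varphi(n)\le\lfloor n/2\rfloor+3$ for all $n\ge2$. The lower bound also holds for unbounded polyhedra.
\end{theorem}

Our construction keeps Erickson's screw symmetry, but replaces the bisectors of points on a helix by its osculating planes. This lets one facet serve several neighbors.

\begin{proof}[Proof of the upper bound]
Let $m=\lfloor n/2\rfloor$. To each point $q=(x,y,z)$ we associate the function
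\[
 F_q(t)=t/m+z+x\cos(t/m)+y\sin(t/m).
\]
There is a screw motion $g$ about the $z$-axis with $F_{gq}(t)=F_q(t-1)$.

For any $0<t_1<t_2<t_3\le4m$, there is a point $q$ such that $F_q$ vanishes at $t_1,t_2,t_3$, because three distinct points of a circle are affinely independent. Consider the interval $I=[-m,(2\pi-1)m]$, which has $[0,4m]$ in its interior. The derivative $F_q'$ has at most two zeros per period, counted with multiplicity. By Rolle's theorem, the three zeros of $F_q$ are simple and there are no others in $I$. Moreover, $F_q$ is larger by $2\pi$ at the right end of $I$ than at the left end. So throughout $I$, it has the sign of $(t-t_1)(t-t_2)(t-t_3)$.

Define a polyhedron $Q$ by the $m+2$ inequalities
\[
 F_q(0)\le0,\qquad F_q(1)\le0,\qquad F_q(2i)\ge0\quad(1\le i\le m).
\]
Then $g^sQ$ is defined by $F_q(s)\le0$, $F_q(s+1)\le0$, and $F_q(s+2i)\ge0$. For $1\le s\le2m$, let $q_s$ be the point with the following zeros.
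\[
\begin{array}{l|c|c}
 & (t_1,t_2,t_3) & t^* \\ \hline
 s=1 & (1/3,\ 2/3,\ 2) & 2\\
 s \text{ even} & (3/2,\ s,\ s+3/2) & s\\
 s\ge3 \text{ odd} & (3/2,\ s-1/2,\ s+1) & s+1
\end{array}
\]
In each case, $F_q(t^*)\ge0$ is one of the inequalities for $Q$, and $F_q(t^*)\le0$ is one of those for $g^sQ$. Both are tight at $q_s$. By the sign rule, all other inequalities for both polyhedra are strict at $q_s$. Hence $Q\cap g^sQ$ is two-dimensional, and $Q,gQ,\dots,g^{2m}Q$ is a neighborly family with $2m+1\ge n$ members.

The first three inequalities have linearly independent normals, so $Q$ contains no line. We can therefore make $Q$ bounded with one more halfspace, chosen to contain all the points $q_s$ and $g^{-s}q_s$ in its interior. The resulting polytope has at most $m+3$ facets and retains every contact.
\end{proof}

For the lower bound we use a theorem of Clarkson, Edelsbrunner, Guibas, Sharir, and Welzl~\cite{cegsw}: among $k$ points on a two-dimensional sphere, any one distance occurs at most $Ck^{4/3}$ times, where $C$ is an absolute constant.

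\begin{proof}[Proof of the lower bound]
Consider a neighborly family of $n$ congruent copies of a polyhedron $P$ with $k$ facets. We may assume that $n>k+1$. Say that a member \emph{rests on} a closed halfspace if it lies in that halfspace and has a facet in the bounding plane.

Any two members are separated by a plane that contains a facet of each. So if we fix one member, each of the others rests on one of the $k$ halfspaces opposite to its facets. Thus some $n_1\ge(n-1)/k$ members rest on a single halfspace $W$. Repeating the argument within this subfamily, we find $n_2\ge(n_1-1)/k$ of its members that also rest on a halfspace $W'$. The plane $\partial W'$ separates two members resting on $W$, so it is not parallel to $\partial W$. Let $\ell=\partial W\cap\partial W'$.

Write each of these $n_2$ members as $gP$, and label it by the ordered pair of facets of $P$ that $g$ maps into $\partial W$ and $\partial W'$. The unit normals of these two facets make the same angle as those of $W$ and $W'$. Hence at most $2Ck^{4/3}$ labels occur.

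Two members with the same label differ by an isometry that preserves both $W$ and $W'$. Such an isometry is a translation along $\ell$ or a reflection in a plane perpendicular to $\ell$. The members with a given label therefore form at most two classes of translates along $\ell$.

Each class has at most two members. Indeed, if $Q$, $Q+v$, and $Q+tv$ were members with $t>1$, then by convexity the two-dimensional set $Q\cap(Q+tv)$ would lie in $Q+v$. Its plane would then separate every two of the three members, which is impossible.

We conclude that $n_2\le8Ck^{4/3}$, and $n\le1+k+k^2n_2=O(k^{10/3})$.
\end{proof}

\section{Higher Dimensions}
\label{S:higher}

A family of solids in $\R^d$, indexed by the vertices of a simplicial complex $\Delta$, \emph{represents} $\Delta$ if, for every finite non-empty set $\sigma$ of vertices, the corresponding members have an intersection of dimension $d+1-|\sigma|$ when $\sigma\in\Delta$, and an empty intersection otherwise. In particular, the solids have disjoint interiors and their nerve is $\Delta$.

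Wegner~\cite{wegner} and Perel'man~\cite{perelman} proved that every finite $k$-dimensional complex is the nerve of a family of convex sets in $\R^{2k+1}$. Tancer~\cite{tancer} proved that for every $k\ge1$, some finite $k$-dimensional complex is not the nerve of any family of convex sets in $\R^{2k}$. For congruent sets, Erickson~\cite{erickson} constructed arbitrarily large finite families in $\R^{2k+1}$ in which any $k+1$ members share a face. We show that one shape represents all countable $k$-dimensional complexes in this dimension, which is optimal by Tancer's theorem.

Identify $\R^{2k+1}$ with the set of pairs $(f,z)$, where $z\in\R$ is the height and
\[
 f(t)=\sum_{s=1}^k(x_s\cos st+y_s\sin st)
\]
is a trigonometric polynomial with no constant term. The shift $f(t)\mapsto f(t-\theta)$ is then a rotation. The polynomials $y_\tau$ in the next proof are the ones behind the neighborliness of Carath\'eodory's trigonometric moment curve~\cite{cara}.

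\begin{lemma}\label{L:higher}
There are rigid motions $g_i$ of $\R^{2k+1}$, affine functions $A_i$, and a point $q_\sigma$ for each set $\sigma$ of positive integers with $2\le|\sigma|\le k+1$, with the following properties. Write $h_{lm}=(A_l-A_m)\circ g_l$ for $l\ne m$, and $p_{i,\sigma}=g_i^{-1}q_\sigma$ for $i\in\sigma$.
\begin{enumerate}
\item[(a)] $h_{lm}(p_{i,\sigma})=0$ if $l=i$ and $m\in\sigma$. In all other cases, $h_{lm}(p_{i,\sigma})>1$.
\item[(b)] $h_{lm}>1$ on $B_{\max(l,m)}$.
\item[(c)] For each $\sigma$, the flat on which the functions $A_i$ with $i\in\sigma$ agree has dimension $2k+2-|\sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The role of the axis is now played by the subspace $H=\{(f,0): f'(0)=0\}$. Its orthogonal complement is a plane containing the vertical unit vector $(0,1)$. Choose unit vectors $\omega_i\in H^\perp$ with $\omega_i\ne\pm\omega_l$ for $i\ne l$. Let $R_i$ be the rotation about $H$ that takes $\omega_i$ to $(0,1)$, followed by the shift by $\theta_i=2^{-i}$. Define
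\[
 g_i(p)=R_ip+\bigl(D_i\sin(t-\theta_i)-L_i\cos(t-\theta_i),\ 2r_i\bigr),
 \qquad
 A_i(f,z)=f(\theta_i)+a_i(z-r_i).
\]
Equation \eqref{E:height} still holds. If $f'(\theta_i)=D_i$, then
\begin{equation}\label{E:pull}
 g_i^{-1}(f,z)=\bigl(f(t+\theta_i)-D_i\sin t+L_i\cos t,\ 0\bigr)+(z-2r_i)\,\omega_i,
\end{equation}
and the first summand lies in $H$. For any point $p$ and any $(f,0)\in H$,
\begin{equation}\label{E:slope}
 h_{lm}\bigl(p+(f,0)\bigr)=h_{lm}(p)+f(0)-f(\theta_m-\theta_l).
\end{equation}

A non-zero trigonometric polynomial of degree at most $k$, with a constant term allowed, has at most $2k$ zeros per period, counted with multiplicity. So we can prescribe its values at any $2k+1$ points of a period, or its values and first derivatives at any $k$ points. The first of these facts shows that the equations $A_i=A_{i_0}$, for a fixed $i_0\in\sigma$ and $i\in\sigma\setminus\{i_0\}$, have independent linear parts. This proves (c).

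As before, we start with $r_1=D_1=L_1=a_1=0$ and introduce one index $j$ at a time. A function or point is \emph{new} if it involves $j$. Let $\sigma=\tau\cup\{j\}$, where $\tau\subseteq\{1,\dots,j-1\}$ and $1\le|\tau|\le k$. Let $y_\tau$ be obtained from
\[
 -\prod_{i\in\tau}\bigl(1-\cos(t-\theta_i)\bigr)
\]
by removing the constant term. This polynomial attains its maximum exactly at the points $\theta_i$ with $i\in\tau$, modulo $2\pi$. Also $y_\tau'(\theta_j)>0$, since every factor is positive and decreasing at $\theta_j$.

By interpolation, for each $z$ there is a polynomial $b_z$, depending affinely on $z$, such that $b_z'(\theta_i)=D_i$ for $i\in\tau$ and the values $A_i(b_z,z)$ for $i\in\tau$ are all equal. (Prescribe $b_z(\theta_i)=-a_i(z-r_i)$, and then remove the constant term.) Put
\[
 f_z=b_z+\mu_z\,y_\tau,
 \qquad
 \mu_z=\frac{D_j-b_z'(\theta_j)}{y_\tau'(\theta_j)} .
\]
Then $f_z'(\theta_i)=D_i$ for every $i\in\sigma$, and the functions $A_i$ with $i\in\tau$ agree at $(f_z,z)$. The condition that $A_j$ also agrees with them says that $a_j(z-r_j)$ equals a certain affine function of $z$ that does not depend on $a_j$. For large $a_j$ this has a unique solution $z$, which tends to $r_j$ as $a_j\to\infty$. Let $q_\sigma=(f_z,z)$ for this solution. The equalities in (a) then hold by construction.

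Define $\rho_l$ and $\nu_l$ by \eqref{E:rho}, and let $a_j\to\infty$. By \eqref{E:height}, each new function satisfies
\[
 h_{lm}(p)/a_j\ \longrightarrow\ \bar h_{lm}(p)=\rho_l-\ip{\nu_l}{p}.
\]
By \eqref{E:pull}, each new point $p_{i,\sigma}$ tends to a point $\bar p_{i,\sigma}\in H+\rho_i\nu_i$. We again make four choices in order.

\begin{enumerate}
\item Choose $r_j$ as in step 1 of Lemma~\ref{L:points}, with $G$ trivial. Since $\nu_l\perp H$, each $\bar h_{lm}$ is positive on $B_j$, at all old points, and at all $\bar p_{i,\sigma}$ with $i\ne l$, regardless of $D_j$ and $L_j$.

\item For $i\in\tau$, increasing $D_j$ moves $\bar p_{i,\sigma}$ at a constant positive rate in the direction $(y_\tau(t+\theta_i),0)\in H$. By \eqref{E:slope}, the slope of an old function $h_{lm}$ in this direction is
\[
 y_\tau(\theta_i)-y_\tau(\theta_i+\theta_m-\theta_l)\ \ge\ 0 .
\]
Equality requires $\theta_m-\theta_l=\theta_{i'}-\theta_i$ for some $i'\in\tau$. A non-zero difference of two powers of $2$ determines both powers, so equality forces $l=i$ and $m\in\tau$. Choose $D_j$ so large that $h_{lm}(\bar p_{i,\sigma})>1$ in all other cases.

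\item Increasing $L_j$ moves $\bar p_{j,\sigma}$ in the direction $(\cos t,0)$ and leaves the other points fixed. In this direction, an old function $h_{lm}$ has slope $1-\cos(\theta_m-\theta_l)>0$. Choose $L_j$ so that every old function exceeds $1$ at every $\bar p_{j,\sigma}$.

\item Choose $a_j$ so large that the inequalities of steps 2 and 3 hold at the points $p_{i,\sigma}$ themselves, and the new functions exceed $1$ in all the cases listed in step 1.
\end{enumerate}

The remaining case is a new function $h_{lm}$ at a new point $p_{l,\sigma}$, with $m\notin\sigma$. Since $j\in\sigma$, this forces $l=j$. For any $i\in\tau$ we then have
\[
 h_{jm}(p_{j,\sigma})=(A_i-A_m)(q_\sigma)=h_{im}(p_{i,\sigma})>1 . \qedhere
\]
\end{proof}

\begin{theorem}\label{T:higher}
For every $k\ge1$, there is a locally polyhedral solid $K\subset\R^{2k+1}$ whose congruent copies represent every finite or countable simplicial complex of dimension at most $k$.
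\end{theorem}

\begin{proof}
We first build a universal complex $\Delta$ on the positive integers, in the manner of Rado's graph. Attach each vertex $j$ as a cone over a subcomplex, of dimension less than $k$ and possibly empty, of the part built so far. Arrange that every such finite subcomplex is used for infinitely many $j$. Any countable complex of dimension at most $k$ can then be embedded in $\Delta$ as an induced subcomplex, one vertex at a time. So it suffices to represent $\Delta$.

Let $K$ be defined by the inequalities $h_{lm}\ge0$ for all $l\ne m$, together with
\begin{equation}\label{E:nonface}
 \sum_{m\in\tau\setminus\{l\}}h_{lm}\ \ge\ 1
 \qquad\text{for every finite set }\tau\notin\Delta\text{ and every }l\in\tau .
\end{equation}
By Lemma~\ref{L:higher}(b), within $B_n$ these inequalities follow from the finitely many whose indices are all less than $n$. All of them are strict at the origin. Thus $K$ is a locally polyhedral solid.

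At any common point of the copies $g_lK$ with $l\in\tau$, the corresponding functions $A_l$ agree. For $\tau\notin\Delta$ this contradicts \eqref{E:nonface}, so the intersection is empty.

Now let $\sigma\in\Delta$ with $|\sigma|\ge2$, and let $i\in\sigma$. No set $\tau\notin\Delta$ is contained in $\sigma$. So by Lemma~\ref{L:higher}(a), every sum in \eqref{E:nonface} has at $p_{i,\sigma}$ a term greater than $1$ and no negative term. The only tight inequalities at $p_{i,\sigma}$ are therefore $h_{im}\ge0$ for $m\in\sigma\setminus\{i\}$. Hence the intersection of the copies $g_iK$ with $i\in\sigma$ contains a neighborhood of $q_\sigma$ in the flat of Lemma~\ref{L:higher}(c). It is also contained in that flat, so it has dimension $2k+2-|\sigma|$.
\end{proof}

In particular, $\R^{2k+1}$ contains an infinite family of congruent solids in which any $k+1$ members have a $(k+1)$-dimensional intersection and no $k+2$ members meet. Intersecting $K$ with a large cube shows that every finite $k$-dimensional complex is represented by congruent convex polytopes in $\R^{2k+1}$.

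\end{document}
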